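\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{\bf Yang's conjecture on Hilbert--Schmidt submodules over the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle Yang's conjecture that finitely generated submodules of
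$H^2(\D^2)$ are Hilbert--Schmidt. It is true for one generator and false for
two. It is true for all finite families of generators in $H^p(\D^2)$ exactly
when $p\geq4$, and for every finitely generated submodule that contains a
nonzero bounded function.
\end{abstract}

\noindent{\bf 2020 MSC}. 47A13, 47B10, 46H25, 32A35

\medskip
\noindent{\bf Key Words}. Hilbert--Schmidt submodule, Hardy space over the
bidisc, core operator, asymptotic orthogonality

\section{Introduction}

Let $\D$ be the unit disc, $\T$ its boundary and $m$ the Haar probability
measure of $\T^2$. We write $H^p=H^p(\D^2)$ for the Hardy spaces in the
variables $z,w$, and $\|\cdot\|$ for the norm of $H^2$. By a submodule we mean
a closed subspace $\M$ of $H^2$, or of $H^2\otimes\C^k$, with $z\M\subset\M$
and $w\M\subset\M$. The smallest submodule containing $f_1,\ldots,f_r$ is
written $[f_1,\ldots,f_r]$. Multiplication by $z$ and by $w$ gives commuting
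isometries $R_z,R_w$ on $\M$, and the core operator of Guo and Yang
\cite{GY} is
$$
C_\M=I-R_zR_z^*-R_wR_w^*+R_zR_wR_w^*R_z^*.
$$

\begin{defi}
A submodule $\M$ is Hilbert--Schmidt if $C_\M$ is a Hilbert--Schmidt operator.
\end{defi}

Over the ball, graded submodules are now known to be essentially normal
\cite{BD,DFT}. Over the bidisc no nonzero submodule is, because $R_z$ is a
shift of infinite multiplicity. The Hilbert--Schmidt property is the standard
substitute. It makes the cross commutators of the submodule and of its
quotient Hilbert--Schmidt, and it underlies the trace and index formulas of
\cite{Y2}. Yang posed the following problem; see the survey \cite{Y3}.

\vskip2mm
\noindent{\bf Conjecture.} {\it Every finitely generated submodule of
$H^2(\D^2)$ is Hilbert--Schmidt.}
\vskip2mm

After the work of Curto, Muhly and Yan \cite{CMY} on homogeneous ideals, Yang
\cite{Y1,Y2} treated submodules generated by polynomials. Luo, Izuchi and Yang
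\cite{LIY} proved the conjecture for submodules containing $z-B(w)$, with $B$ a
finite Blaschke product. The strongest general result known to us is due to
Wang, Zhao and Zhu \cite{WZZ}, and covers finitely generated submodules that
contain a nonzero polynomial. Related work on quotient modules can be found in
\cite{GW,GWZ,WZ}.

Our main result decides the conjecture, and says how much integrability of the
generators it needs.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[1)] For every nonzero $f\in H^2$ the submodule $[f]$ is
Hilbert--Schmidt, and
$$
\|C_{[f]}\|_{\HS}^2\leq1+2\Big(\log\|f\|^2-\int_{\T^2}\log|f|^2\dif m\Big).
$$
\item[2)] Let $r\geq1$ and $2\leq s,t\leq\infty$. The submodules
$[\phi,f_1,\ldots,f_r]$ with $0\neq\phi\in H^s$ and $f_1,\ldots,f_r\in H^t$
are all Hilbert--Schmidt if and only if
$$
\frac1s+\frac1t\leq\frac12 .
$$
If this inequality fails, then one of them has a non-compact core operator.
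\end{itemize}
\end{thm}

\begin{cor}
Yang's conjecture is false for submodules with two generators. It is true for
generators in $H^4$, and $4$ cannot be lowered. It is also true for every
finitely generated submodule that contains a nonzero bounded function.
\end{cor}

The counterexample comes from an idea in the solution by Wang and Zhao
\cite{WZ} of the polydisc version of Arveson's conjecture, which for two
variables goes back to Guo and Wang \cite{GW}. The quotient modules carried by
the discs $V_\omega=\{(\zeta,\omega\zeta):\zeta\in\D\}$, $\omega\in\T$, are
asymptotically orthogonal to one another. In \cite{WZ} this allows finitely
many essentially normal quotient modules to be added. We use it to prescribe
the high-degree behaviour of two functions on infinitely many discs, adding
new discs at an arbitrarily small cost in norm. A defect that is harmless on
finitely many discs then accumulates, and compactness is lost.

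\begin{rem}
\begin{itemize}
\item[1)] On each disc our functions are lacunary products of the kind
introduced by Horowitz \cite{Ho}. Obtaining index two in the Bergman space from
two interlacing zero sets is an idea of Hedenmalm \cite{He}. The estimates that
we need are proved directly.
\item[2)] The positive part uses a different tool: ratios of Gram determinants,
as in the prediction theory of Szeg\H{o} and of Helson and Lowdenslager
\cite{HL}, applied to Yang's fringe operator \cite{Y2}. Relations
$\phi\cdot f-f\cdot\phi=0$ with $\phi$ bounded are a familiar device in index
computations; compare \cite{GRS}.
\end{itemize}
\end{rem}

Section 2 derives a necessary and a sufficient condition for the
Hilbert--Schmidt property. Section 3 contains the counterexample. In Section 4
we prove a determinant formula and complete the proof of Theorem
\ref{thm:main}. Section 5 gives applications to commutators and to Gleason's
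problem.

\section{The core operator of a submodule}

The first three lemmas of this section are essentially contained in
\cite{GY,Y2}; we include their short proofs. Let $E_z=I-R_zR_z^*$ and
$E_w=I-R_wR_w^*$ be the projections of $\M$ onto $\M\ominus z\M$ and
$\M\ominus w\M$. Then
\begin{equation}\label{eq:core}
C_\M=E_z-R_wE_zR_w^*,\qquad C_\M E_w=E_zE_w .
\end{equation}
For $\lambda\in\D^2$ put
$$
\M_\lambda=\M\ominus\big((z-\lambda_1)\M+(w-\lambda_2)\M\big),\qquad
d(\lambda)=\dim\M_\lambda .
$$
If $g\in\M$, $x\in\M_\lambda$ and $u\in H^\infty$, then $ug\in\M$ and
\begin{equation}\label{eq:eval}
\langle ug,x\rangle=u(\lambda)\langle g,x\rangle .
\end{equation}
This is clear for polynomials $u$, and follows in general by taking Fej\'er
means. Thus $x\in\M_\lambda$ is determined by its inner products with a set of
generators, and $d(\lambda)$ is at most the number of generators.

\begin{lem}\label{lem:closed}
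If $C_\M$ is compact, then $z\M+w\M$ is closed and of finite codimension in
$\M$. Whenever $z\M+w\M$ has these two properties, $d$ is upper semicontinuous
on a neighbourhood of $0$.
\end{lem}
\begin{proof}
Let $T_\lambda=(R_z-\lambda_1,R_w-\lambda_2):\M\oplus\M\to\M$. If $C_\M$ is
compact, then so is $E_zE_w$ by (\ref{eq:core}), and $E_z+E_w$ is a projection
in the Calkin algebra. Hence $T_0T_0^*=2I-E_z-E_w$ is Fredholm, which gives the
first assertion. The operators with closed range of finite codimension form an
open set, on which the codimension is upper semicontinuous
\cite[Ch.~IV, \S5]{Ka}. This gives the second.
\end{proof}

The fringe operator of $\M$ is the contraction $F=E_zR_w|_{\M\ominus z\M}$.
Since $z\M$ is invariant under $R_w$, we have $FE_z=E_zR_w$ and
$\ker F^*=\M_0$.

\begin{lem}\label{lem:fringe}
$\|C_\M\|_{\HS}^2\leq2\tr(I-F^*F)+d(0)$.
\end{lem}
\begin{proof}
The operator $E'=R_wE_zR_w^*$ is a projection, and
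$C_\M=E_z(I-E')-(I-E_z)E'$. The two terms have orthogonal ranges. Their squared
Hilbert--Schmidt norms are $\tr(I-FF^*)$ and $\tr(I-F^*F)$. By the polar
decomposition of $F$, the former is at most $\tr(I-F^*F)+\dim\ker F^*$.
\end{proof}

\begin{lem}\label{lem:mobius}
Let $\lambda\in\D^2$, let $\beta_a(\zeta)=(a-\zeta)/(1-\bar a\zeta)$, and let
$\sigma(z,w)=(\beta_{\lambda_1}(z),\beta_{\lambda_2}(w))$. Then
$[f_1,\ldots,f_r]$ is Hilbert--Schmidt if and only if
$[f_1\circ\sigma,\ldots,f_r\circ\sigma]$ is.
\end{lem}
\begin{proof}
Let $k_\lambda$ be the normalized reproducing kernel. The unitary operator
$g\mapsto k_\lambda\cdot(g\circ\sigma)$ maps the first submodule $\M$ onto the
second, and carries $(\beta_{\lambda_1}(R_z),\beta_{\lambda_2}(R_w))$ to the
coordinate pair. For a contraction $R$ and a bounded operator $Y$,
$$
Y-\beta_a(R)Y\beta_a(R)^*=(1-|a|^2)(I-\bar aR)^{-1}(Y-RYR^*)(I-aR^*)^{-1}.
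$$
Applying this once in each variable, we see that the second core operator is
unitarily equivalent to $AC_\M A^*$ with $A$ invertible.
\end{proof}

We shall estimate $\tr(I-F^*F)$ by a determinant. Write $\Gr(x_1,\ldots,x_N)$
for the Gram determinant of a list of vectors. For a finite-dimensional
subspace $L\subset\M\ominus z\M$ with basis $x_1,\ldots,x_N$, put
$$
\Delta_L=\frac{\Gr(Fx_1,\ldots,Fx_N)}{\Gr(x_1,\ldots,x_N)},\qquad
\Delta(\M)=\inf_L\Delta_L .
$$
The number $\Delta_L$ does not depend on the basis.

\begin{lem}\label{lem:det}
If $L_1\subset L_2\subset\cdots$ have dense union in $\M\ominus z\M$, then
$\Delta_{L_n}$ decreases to $\Delta(\M)$. If $\Delta(\M)>0$, then
$$
\tr(I-F^*F)\leq-\log\Delta(\M),
$$
and $\Delta(\M)$ is the Fredholm determinant of $F^*F$.
\end{lem}
\begin{proof}
For orthonormal $x_1,\ldots,x_{N+1}$ we have
$$
\Gr(Fx_1,\ldots,Fx_{N+1})\leq\Gr(Fx_1,\ldots,Fx_N)\,\|Fx_{N+1}\|^2 .
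$$
So $\Delta_L$ decreases as $L$ increases. It also depends continuously on a
basis of $L$, and the first assertion follows. The same inequality gives
$\Delta_L\leq\prod_i\|Fx_i\|^2\leq\exp(-\sum_i(1-\|Fx_i\|^2))$ for an
orthonormal basis of $L$, which proves the trace bound. For the last assertion,
let the $L_n$ be spanned by eigenvectors of $F^*F$.
\end{proof}

\section{Construction of non-Hilbert--Schmidt submodules}

In this section we build a submodule with two generators for which $d$ is not
upper semicontinuous on any neighbourhood of $0$.

For $\omega\in\T$ consider the homogeneous polynomial
$$
e_{n,\omega}(z,w)=\frac1n\sum_{l=0}^{n-1}\bar\omega^{\,l}z^{n-l}w^l .
$$
Up to the factor $z$, it spans the part of degree $n-1$ of the quotient module
$[w-\omega z]^\bot$. It equals $\zeta^n$ on $V_\omega$. On another disc
$V_\theta$ its modulus is at most $2/(n|\theta-\omega|)$. This is the
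asymptotic orthogonality of \cite{GW,WZ}, in the quantitative form that we use.

Fix $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1/2$. Let $\Lambda_1$ and
$\Lambda_2$ be the sets of odd and of even integers $k\geq3$, and put
$$
n_k=2^{k^2}\quad(k\geq0),\qquad b_k=2^{4\alpha_ik+3}\quad(k\in\Lambda_i).
$$
Then $8\leq b_k\leq2^{2k+3}$ and $n_k/n_{k-1}=2^{2k-1}$, so that
\begin{equation}\label{eq:small}
b_k\,2^{-n_k/n_{k-1}}\leq2^{-k}\qquad(k\geq3).
\end{equation}
For $0\leq j\leq k$ define
$$
a_{k,j}=\sum_{\omega^{2^j}=1}e_{n_k,\omega}
=\frac{2^j}{n_k}\sum_{0\leq l<n_k/2^j}z^{n_k-2^jl}w^{2^jl}.
$$
This is an average of monomials of degree $n_k$. Hence
$|a_{k,j}|\leq\max(|z|,|w|)^{n_k}$, and
\begin{equation}\label{eq:ondisc}
a_{k,j}(\zeta,\omega\zeta)=\zeta^{n_k}\qquad\text{if }\omega^{2^j}=1 .
\end{equation}
Call a nondecreasing sequence of integers $\jj=(j_k)_{k\geq3}$ admissible if
$0\leq j_k\leq k$. For such a sequence let
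$$
f_i^{\jj}=\prod_{k\in\Lambda_i}(1-b_ka_{k,j_k}),\qquad i=1,2 .
$$
The products converge locally uniformly on $\D^2$, uniformly with respect to
$\jj$. By (\ref{eq:small}), no factor vanishes where $\max(|z|,|w|)\leq1/2$.
Finally, put $q_\nu=w^{2^\nu}-z^{2^\nu}$.

The first lemma controls the products as long as only finitely many discs are
involved.

\begin{lem}\label{lem:growth}
Fix $\nu\geq0$ and $2\leq p<1/\alpha_i$, and consider admissible sequences
bounded by $\nu$. Then $f_i^{\jj}\in H^p$ and $q_\nu f_i^{\jj}\in H^\infty$.
Moreover, termwise convergence of such sequences implies convergence of the
functions $f_i^{\jj}$ in $H^p$.
\end{lem}
\begin{proof}
On $\T^2$ put $\theta=w\bar z$ and
$\tau=2^{-\nu-1}|1-\theta^{2^\nu}|=2^{-\nu-1}|q_\nu|$. Then $0<\tau\leq1$
almost everywhere. For $j\leq\nu$ we have
$|1-\theta^{2^\nu}|\leq2^{\nu-j}|1-\theta^{2^j}|$. Summing the geometric
series, we get
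\begin{equation}\label{eq:ao}
|a_{k,j}|\leq\min\Big(1,\frac1{n_k\tau}\Big).
\end{equation}
Let $K\geq1$ be the least integer with $n_K\tau\geq1$. Then
$(K-1)^2\leq\log_2(1/\tau)$. For $k\in\Lambda_i$ with $k>K$,
$$
\frac{b_k}{n_k\tau}\leq\frac{b_kn_{k-1}}{n_k}=2^{(4\alpha_i-2)k+4},
$$
and this is summable because $\alpha_i<1/2$. The integers of one parity in
$[1,K]$ have sum at most $(K+1)^2/4$. Therefore
$$
\prod_{k\in\Lambda_i,\,k\leq K}(1+b_k)\leq2^{\alpha_i(K+1)^2+4K}
\leq\tau^{-\alpha_i}2^{6K}.
$$
Since $K\leq1+\sqrt{\log_2(1/\tau)}$, for each $\eta>0$ we obtain
\begin{equation}\label{eq:majorant}
\prod_{k\in\Lambda_i}\Big(1+b_k\min\Big(1,\frac1{n_k\tau}\Big)\Big)
\leq c_\eta\,\tau^{-\alpha_i-\eta}.
\end{equation}
Choose $\eta$ with $p(\alpha_i+\eta)<1$. The right side of
(\ref{eq:majorant}) is then in $L^p(\T^2)$. It dominates all partial products,
which are polynomials, and by (\ref{eq:ao}) these converge at each point where
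$\tau>0$, uniformly in $\jj$. Dominated convergence gives $f_i^{\jj}\in H^p$
and the last assertion. Finally $q_\nu f_i^{\jj}$ is an $H^2$ function with
bounded boundary values, because $\alpha_i+\eta<1$.
\end{proof}

Next we show that the two products are independent along every disc on which
(\ref{eq:ondisc}) eventually holds.

\begin{lem}\label{lem:two}
Let $\jj$ be admissible, and suppose that $f_i=f_i^{\jj}\in H^2$ for $i=1,2$.
Suppose that $j_k\geq\nu$ for all $k\geq\kappa$, where $\kappa\geq3$. If
$\omega^{2^\nu}=1$ and $|\mu|\leq1/2$, then the submodule $[f_1,f_2]$ has
$d(\mu,\omega\mu)=2$.
\end{lem}
\begin{proof}
Put $\lambda=(\mu,\omega\mu)$. By (\ref{eq:ondisc}),
$f_i(\zeta,\omega\zeta)=\pi_i(\zeta)h_i(\zeta)$, where $\pi_i$ is a polynomial
with $\pi_i(\mu)\neq0$ and
$$
h_i(\zeta)=\prod_{l\in\Lambda_i,\,l\geq\kappa}(1-b_l\zeta^{n_l}).
$$
Let $\rho_k=2^{-1/n_k}$. By (\ref{eq:small}),
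$|b_l\zeta^{n_l}|\leq2^{-l}$ for $|\zeta|\leq\rho_{l-1}$. For
$|\zeta|\geq\rho_l$ we have $|1-b_l\zeta^{n_l}|\geq b_l/2-1\geq b_l/4$. So the
zeros of the $l$-th factor lie in $\rho_{l-1}<|\zeta|<\rho_l$, and
$$
|h_i(\zeta)|\geq\frac34\prod_{l\in\Lambda_i,\ \kappa\leq l\leq k}
2^{4\alpha_il+1}\qquad(|\zeta|=\rho_k,\ k\geq\kappa-1).
$$
In particular $\min_{|\zeta|=\rho_k}|h_i|\to\infty$. The integers of either
parity in $[1,k]$ have sum at least $(k^2-1)/4$, and $\alpha_1+\alpha_2=1/2$.
Hence, with $c>0$ independent of $k$,
\begin{equation}\label{eq:lower}
|h_1(\zeta)h_2(\zeta)|\geq c\,2^k\sqrt{n_k}\qquad(|\zeta|=\rho_k,\ k\geq\kappa-1).
\end{equation}

Let $p_1,p_2$ be polynomials, $g=p_1f_1+p_2f_2$, and
$\psi(\zeta)=g(\zeta,\omega\zeta)=\sum_n c_n\zeta^n$. The Cauchy--Schwarz
inequality in each degree gives $\sum_n|c_n|^2/(n+1)\leq\|g\|^2$. Since
$(n+1)4^{-n/n_k}\leq n_k$ for all $n\geq0$, it follows that
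\begin{equation}\label{eq:upper}
\frac1{2\pi}\int_0^{2\pi}|\psi(\rho_ke^{ix})|^2\dif x\leq n_k\|g\|^2 .
\end{equation}
Write $P_i(\zeta)=p_i(\zeta,\omega\zeta)\pi_i(\zeta)$ and
$$
u=\frac{\psi}{h_1h_2}=u_1+u_2,\qquad u_1=\frac{P_1}{h_2},\quad
u_2=\frac{P_2}{h_1}.
$$
For $k\geq\kappa-1$ we have $\rho_k\geq\rho_2>0.9$, and we set
$$
I_k(v)=\frac1{2\pi i}\oint_{|\zeta|=\rho_k}\frac{v(\zeta)}{\zeta-\mu}\dif\zeta .
$$
By (\ref{eq:lower}) and (\ref{eq:upper}), $|I_k(u)|\leq c'2^{-k}\|g\|$, where
$c'$ is independent of $k,p_1,p_2$.

Cauchy's formula gives $I_{\kappa-1}(u_1)=u_1(\mu)$. Also $I_k(u_1)\to0$,
because $P_1$ is bounded. Let $k\geq\kappa$. If $k$ is odd, then $u_1$ is
holomorphic on $\rho_{k-1}\leq|\zeta|\leq\rho_k$, so $I_k(u_1)=I_{k-1}(u_1)$.
If $k$ is even, then $u_2$ is holomorphic there, so
$I_k(u_1)-I_{k-1}(u_1)=I_k(u)-I_{k-1}(u)$. Summing over $k$ yields
$$
\Big|\frac{p_1(\lambda)\pi_1(\mu)}{h_2(\mu)}\Big|=|u_1(\mu)|
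\leq\sum_{k\geq\kappa-1}|I_k(u)|\leq c'\|g\| .
$$
The same argument applies to $u_2$. Thus $p_1f_1+p_2f_2\mapsto p_i(\lambda)$,
$i=1,2$, are well defined and extend to bounded functionals on $[f_1,f_2]$.
They are linearly independent, and they vanish on the ranges of
$R_z-\lambda_1$ and $R_w-\lambda_2$. Hence $d(\lambda)=2$.
\end{proof}

It remains to add the discs so slowly that the independence does not spread to
the other discs.

\begin{thm}\label{thm:counter}
Let $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2=1/2$. There are functions
$f_i\in\bigcap_{p<1/\alpha_i}H^p$, $i=1,2$, such that for $\M=[f_1,f_2]$ the
space $z\M+w\M$ is not closed. In particular $C_\M$ is not compact.
\end{thm}
\begin{proof}
Fix exponents $2\leq p_{i,0}<p_{i,1}<\cdots$ tending to $1/\alpha_i$. We choose
integers $3=\kappa_0<\kappa_1<\cdots$ and admissible sequences $\jj^{(\nu)}$,
starting from $\jj^{(0)}=0$. Suppose that $\jj^{(\nu)}$ has been chosen and
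equals $\nu$ for $k\geq\kappa_\nu$. Write $f_i^{(\nu)}=f_i^{\jj^{(\nu)}}$. By
Lemma \ref{lem:growth} we may put
$$
B_\nu=\|q_\nu f_1^{(\nu)}\|_\infty+\|q_\nu f_2^{(\nu)}\|_\infty,\qquad
\varepsilon_\nu=\frac{2^{-4^\nu}}{1+B_\nu}.
$$
Let $\jj^{(\nu+1)}$ agree with $\jj^{(\nu)}$ for $k<\kappa_{\nu+1}$ and equal
$\nu+1$ for $k\geq\kappa_{\nu+1}$. As $\kappa_{\nu+1}\to\infty$, this sequence
tends termwise to $\jj^{(\nu)}$. By Lemma \ref{lem:growth} we can therefore fix
$\kappa_{\nu+1}>\kappa_\nu$ so that
$$
\|f_i^{(\nu+1)}-f_i^{(\nu)}\|_{H^{p_{i,\nu}}}
\leq2^{-\nu-1}\min(\varepsilon_0,\ldots,\varepsilon_\nu),\qquad i=1,2 .
$$
Let $\jj$ be the termwise limit of the $\jj^{(\nu)}$, and let $f_i=f_i^{\jj}$.
Then $f_i^{(\nu)}\to f_i$ in $H^p$ for every $p<1/\alpha_i$, and
$\|f_i-f_i^{(\nu)}\|\leq\varepsilon_\nu$. Since $j_k\to\infty$, Lemma
\ref{lem:two} gives
\begin{equation}\label{eq:d2}
d(\mu,\omega\mu)=2\qquad\text{if $|\mu|\leq1/2$ and $\omega^{2^\nu}=1$ for
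some $\nu$.}
\end{equation}

Now let $\lambda=(\mu,e^{2\pi i/3}\mu)$ with $0<|\mu|\leq1/2$. The function
$$
g_\nu=q_\nu f_2^{(\nu)}f_1-q_\nu f_1^{(\nu)}f_2
=q_\nu f_2^{(\nu)}(f_1-f_1^{(\nu)})-q_\nu f_1^{(\nu)}(f_2-f_2^{(\nu)})
$$
belongs to $\M$, and $\|g_\nu\|\leq B_\nu\varepsilon_\nu\leq2^{-4^\nu}$. On the
other hand $|q_\nu(\lambda)|=\sqrt3\,|\mu|^{2^\nu}$. For $x\in\M_\lambda$,
(\ref{eq:eval}) gives
$$
f_2^{(\nu)}(\lambda)\langle f_1,x\rangle-f_1^{(\nu)}(\lambda)\langle f_2,x\rangle
=\frac{\langle g_\nu,x\rangle}{q_\nu(\lambda)}\longrightarrow0 .
$$
So $f_2(\lambda)\langle f_1,x\rangle=f_1(\lambda)\langle f_2,x\rangle$. As
$f_1(\lambda)\neq0$, the vector $x$ is determined by $\langle f_1,x\rangle$,
and $d(\lambda)\leq1$.

By (\ref{eq:d2}), $\lambda$ is a limit of points where $d=2$. Thus $d$ is not
upper semicontinuous at $\lambda$, and $\lambda$ can be taken arbitrarily close
to $0$. Since $d(0)$ is finite, Lemma \ref{lem:closed} shows that $z\M+w\M$ is
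not closed and that $C_\M$ is not compact.
\end{proof}

\section{The determinant associated to a finitely generated submodule}

We now turn to the positive results. Recall that a nonzero $f\in H^2$ has
$\log|f|\in L^1(\T^2)$ and $\log|f(0)|\leq\int\log|f|\dif m$
\cite[Ch.~3]{Ru}. We also use the following case of the theorem of Helson and
Lowdenslager \cite[Theorem 1]{HL}. Let
$$
S=\{(a,b)\in\mathbb Z^2:\ a\geq1,\ \text{or $a=0$ and $b<0$}\}.
$$
Then for every nonnegative $W\in L^1(\T^2)$,
\begin{equation}\label{eq:HL}
\inf_P\int_{\T^2}|1+P|^2W\dif m=\exp\int_{\T^2}\log W\dif m,
\end{equation}
where $P$ runs over the trigonometric polynomials with spectrum in $S$.

The next proposition is the main step. It concerns submodules of
$H^2\otimes\C^k$ with exactly $k$ generators.

\begin{prop}\label{prop:det}
Let $G$ be a $k\times k$ matrix with columns $g_1,\ldots,g_k\in H^2\otimes\C^k$
and with $\log|\det G|\in L^1(\T^2)$. Let $\M=[g_1,\ldots,g_k]$, and let $E$ be
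the projection of $\M$ onto $\M_0$. Then
$$
\Delta(\M)\cdot\Gr(Eg_1,\ldots,Eg_k)\geq\exp\int_{\T^2}\log|\det G|^2\dif m .
$$
If $k=1$, equality holds.
\end{prop}
\begin{proof}
Denote the right side by $\mathfrak m$. Put $x_{l,i}=E_z(w^lg_i)$, so that
$Fx_{l,i}=x_{l+1,i}$. Let $L_n$ be the span of the $x_{l,i}$ with $0\leq l<n$,
and let $D_n$ be their Gram determinant, with $D_0=1$. The union of the $L_n$
is dense in $\M\ominus z\M$. We have $D_{n+1}=D_n\delta_n$, where $\delta_n$ is
the Gram determinant of the components of $w^ng_1,\ldots,w^ng_k$ orthogonal to
$$
z\M\oplus L_n=z\M+\operatorname{span}\{w^lg_i:\ l<n,\ 1\leq i\leq k\}.
$$

We claim that $\delta_n\geq\mathfrak m$. The components in question are limits
of the columns of matrices $GQ$, where $Q$ is a polynomial matrix and
$Q(0,w)-w^nI$ has degree less than $n$. For such $Q$ the polynomial
$\det Q(0,w)$ is monic. By subharmonicity in $z$ and Jensen's formula in $w$,
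$$
\int_{\T^2}\log|\det Q|\dif m\geq
\frac1{2\pi}\int_0^{2\pi}\log|\det Q(0,e^{ix})|\dif x\geq0 .
$$
Since $\log\det$ is concave on positive matrices,
$$
\log\det\int_{\T^2}(GQ)^*GQ\dif m\geq\int_{\T^2}\log|\det GQ|^2\dif m
\geq\log\mathfrak m .
$$
The claim follows. In particular $D_n>0$, so the $x_{l,i}$ are linearly
independent.

Next we compute $D_{n+1}$ by splitting off the first $k$ vectors instead of the
last $k$. Let $\gamma_n$ be the Gram determinant of the components of
$x_{0,1},\ldots,x_{0,k}$ orthogonal to $FL_n$. The vectors $x_{l,i}$ with
$1\leq l\leq n$ have Gram determinant $\Delta_{L_n}D_n$. Hence
$D_{n+1}=\Delta_{L_n}D_n\gamma_n$, that is,
\begin{equation}\label{eq:key}
\Delta_{L_n}\,\gamma_n=\delta_n .
\end{equation}
The spaces $FL_n$ increase to a dense subspace of the range of $F$, and
$\ker F^*=\M_0$. So $\gamma_n\to\Gr(Eg_1,\ldots,Eg_k)$. By Lemma
\ref{lem:det}, $\Delta_{L_n}\to\Delta(\M)$. Letting $n\to\infty$ in
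(\ref{eq:key}) proves the inequality.

If $k=1$, division by $w^n$ shows that $\delta_n$ is the infimum of
$\int|1+P|^2|g_1|^2\dif m$ over the $P$ with spectrum in $S\cap\{b\geq-n\}$.
By (\ref{eq:HL}), $\delta_n\to\mathfrak m$.
\end{proof}

\begin{cor}\label{cor:cyclic}
Let $0\neq f\in H^2$ and $\M=[f]$. Then $I-F^*F$ is of trace class,
$$
\det(F^*F)=\frac{\exp\int_{\T^2}\log|f|^2\dif m}{\dist(f,z\M+w\M)^2},
$$
and the estimate in Theorem \ref{thm:main}, 1) holds.
\end{cor}
\begin{proof}
Proposition \ref{prop:det} and Lemma \ref{lem:det} give the first two
assertions. Since the distance is at most $\|f\|$ and $d(0)\leq1$, the estimate
follows from Lemmas \ref{lem:det} and \ref{lem:fringe}.
\end{proof}

Several scalar generators do not form a square matrix. We complete them to one
by adding small entries. Both sides of the inequality in Proposition
\ref{prop:det} then tend to zero, and the condition on $s$ and $t$ ensures that
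they do so at the same rate.

\begin{prop}\label{prop:several}
Let $\M=[\phi,f_1,\ldots,f_r]$, where $\phi\in H^s$, $f_j\in H^t$ and
$1/s+1/t\leq1/2$. If $\phi(0)\neq0$, then
$$
\Delta(\M)\geq\Big(\frac{|\phi(0)|}{\|\phi\|}\Big)^{2(r+1)},\qquad
\|C_\M\|_{\HS}^2\leq(r+1)\Big(1+4\log\frac{\|\phi\|}{|\phi(0)|}\Big).
$$
\end{prop}
\begin{proof}
Let $\mathbf e_0,\ldots,\mathbf e_r$ be the standard basis of $\C^{r+1}$. For
$\varepsilon>0$ let $G_\varepsilon$ be the matrix with columns
$$
g_0=\phi\,\mathbf e_0,\qquad g_j=f_j\mathbf e_0+\varepsilon\mathbf e_j
\quad(1\leq j\leq r),
$$
and let $\M^\varepsilon$ be the submodule that they generate. Then
$\det G_\varepsilon=\varepsilon^r\phi$.

Denote the $n$-th Fej\'er means on $\T^2$ by $\sigma_n$. Both
$(\sigma_n\phi)f_j$ and $(\sigma_nf_j)\phi$ tend to $\phi f_j$ in $H^2$. If $s$
and $t$ are finite, this is H\"older's inequality. If one of them is infinite,
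it follows because the means of a bounded function converge boundedly in
measure. Consequently
$$
(\sigma_n\phi)g_j-(\sigma_nf_j)g_0\longrightarrow\varepsilon\phi\,\mathbf e_j .
$$
Thus $\varepsilon\phi\,\mathbf e_j\in\M^\varepsilon$. Let $E$ be the projection
onto $\M^\varepsilon\ominus(z\M^\varepsilon+w\M^\varepsilon)$. Fej\'er means
preserve the value at $0$, so
$$
\phi(0)Eg_j-f_j(0)Eg_0=E(\varepsilon\phi\,\mathbf e_j).
$$
Subtracting a multiple of $Eg_0$ from $Eg_j$ does not change the Gram
determinant. Hadamard's inequality therefore gives
$$
\Gr(Eg_0,\ldots,Eg_r)\leq\|\phi\|^2
\Big(\frac{\varepsilon\|\phi\|}{|\phi(0)|}\Big)^{2r}.
$$
Also $\exp\int\log|\det G_\varepsilon|^2\dif m\geq\varepsilon^{2r}|\phi(0)|^2$.
By Proposition \ref{prop:det},
\begin{equation}\label{eq:uniform}
\Delta(\M^\varepsilon)\geq c_0:=\big(|\phi(0)|/\|\phi\|\big)^{2(r+1)}
\qquad\text{for all }\varepsilon>0 .
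\end{equation}

We now let $\varepsilon\to0$. For $u\in\C[z,w]^{r+1}$ write
$Tu=u_0\phi+\sum_{j\geq1}u_jf_j$. Then
$$
\dist(G_\varepsilon u,z\M^\varepsilon)^2=\inf_{v\in\C[z,w]^{r+1}}
\Big(\|T(u-zv)\|^2+\varepsilon^2\sum_{j\geq1}\|u_j-zv_j\|^2\Big),
$$
and this decreases to $\dist(Tu,z\M)^2=\|E_zTu\|^2$. Let $E_z^\varepsilon$ be
the projection onto $\M^\varepsilon\ominus z\M^\varepsilon$. By polarization,
$$
\langle E_z^\varepsilon G_\varepsilon u,E_z^\varepsilon G_\varepsilon u'\rangle
\longrightarrow\langle E_zTu,E_zTu'\rangle
\qquad(u,u'\in\C[z,w]^{r+1}).
$$
For any polynomial vectors $u^1,\ldots,u^N$, (\ref{eq:uniform}) gives
$$
\Gr\big(E_z^\varepsilon G_\varepsilon(wu^l)\big)_{l\leq N}\geq
c_0\Gr\big(E_z^\varepsilon G_\varepsilon u^l\big)_{l\leq N}.
$$
In the limit we obtain $\Gr(FE_zTu^l)_{l\leq N}\geq c_0\Gr(E_zTu^l)_{l\leq N}$.
The vectors $E_zTu$ form a dense subspace of $\M\ominus z\M$, so
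$\Delta(\M)\geq c_0$ by Lemma \ref{lem:det}. The second estimate follows from
Lemmas \ref{lem:det} and \ref{lem:fringe}, because $d(0)\leq r+1$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1) is Corollary \ref{cor:cyclic}. For part 2), suppose first that
$1/s+1/t\leq1/2$, and choose $\lambda$ with $\phi(\lambda)\neq0$. Composition
with the map $\sigma$ of Lemma \ref{lem:mobius} preserves $H^s$ and $H^t$, and
$(\phi\circ\sigma)(0)\neq0$. So the submodule is Hilbert--Schmidt by
Proposition \ref{prop:several} and Lemma \ref{lem:mobius}.

Suppose next that $1/s+1/t>1/2$. Then $s$ and $t$ are finite, and there are
$0<\alpha_1<1/s$ and $0<\alpha_2<1/t$ with $\alpha_1+\alpha_2=1/2$. Theorem
\ref{thm:counter} gives a submodule with non-compact core operator, generated
by one function in $H^s$ and one in $H^t$. For $r>1$ we repeat the second
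generator.
\end{proof}

Two examples illustrate the two sides of the theorem.

\begin{exam}
Let $f=z-w$. The vectors $x_n=E_z(w^nf)$ are homogeneous of different degrees,
and $\|x_n\|^2=(n+2)/(n+1)$. So $F$ is a weighted shift with squared weights
$1-(n+2)^{-2}$, $n\geq0$, whose product is $1/2$. This agrees with Corollary
\ref{cor:cyclic}, where the numerator is $1$ and the denominator is
$\|f\|^2=2$.
\end{exam}

\begin{exam}
Take $\alpha_1=\alpha_2=1/4$ in Theorem \ref{thm:counter}. Then $f_1$ and $f_2$
lie in $H^p$ for every $p<4$. The submodules $[f_1]$ and $[f_2]$ are
Hilbert--Schmidt, but the closure of their sum is not. By Theorem
\ref{thm:main}, that closure contains no nonzero function from
$\bigcup_{s>4}H^s$.
\end{exam}

\section{Commutators and Gleason's problem}

Let $\N=H^2\ominus\M$, and let $S_z,S_w$ be the compressions to $\N$ of the
multiplication operators $M_z,M_w$. The passage from the core operator to the
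cross commutators is due to Yang \cite{Y2,Y3}. Together with Theorem
\ref{thm:main} it gives the following.

\begin{cor}
Suppose that $\M$ is singly generated, or is generated by finitely many
functions in $H^4$, or is finitely generated and contains a nonzero bounded
function. Then $[R_z^*,R_w]$ and $[S_z^*,S_w]$ are Hilbert--Schmidt.
\end{cor}
\begin{proof}
The first commutator vanishes on $z\M$ and equals $R_z^*R_w$ on
$\M\ominus z\M$. Its squared Hilbert--Schmidt norm is therefore
$\tr(I-F^*F)\leq\|C_\M\|_{\HS}^2$. For the second, $M_z^*M_w=M_wM_z^*$ gives
$$
[S_z^*,S_w]=-(P_\M M_z|_\N)^*(P_\M M_w|_\N).
$$
The operators $P_\M M_z|_\N$ and $P_\M M_w|_\N$ have ranges in $\M\ominus z\M$
and $\M\ominus w\M$. So the commutator factors through $E_zE_w=C_\M E_w$.
\end{proof}

We close with a division property of singly generated submodules.

\begin{thm}
Let $\M=[f]$ with $f\in H^2$, and let $\lambda\in\D^2$ with $f(\lambda)\neq0$.
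Then
$$
\{g\in\M:g(\lambda)=0\}=(z-\lambda_1)\M+(w-\lambda_2)\M .
$$
The corresponding statement fails at $\lambda=0$ for the submodules of Theorem
\ref{thm:counter}, although their generators do not vanish there.
\end{thm}
\begin{proof}
By the unitary operator in the proof of Lemma \ref{lem:mobius}, we may assume
that $\lambda=0$. By Theorem \ref{thm:main} and Lemma \ref{lem:closed}, the
right side is closed, and its codimension is $d(0)\leq1$. It is contained in
the left side, which has codimension one. So the two sides are equal. For the
submodules of Theorem \ref{thm:counter}, the left side is closed and the right
side is not.
\end{proof}

\end{document}
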